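\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Pin}{P_{in}}
\newcommand{\up}[1]{\lceil #1\rceil_\delta}

\title{A $(1+\eps)$-Approximation for the Smallest $k$-Enclosing\\ Geodesic Disc in a Simple Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in a simple polygon with $m$ vertices, $r$ of them reflex, we seek a smallest geodesic disc that covers at least $k$ of the points. Bose, D'Angelo, and Durocher computed a $2$-approximation in $O(n\log^2 n\log r+m)$ expected time and asked whether $O(n\log r+m)$ time is possible.

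We give a Las Vegas algorithm that computes a $(1+\eps)$-approximation in $O(\eps^{-2}n\log r+m)$ expected time and $O(n+m)$ space, for every $k$ and every $0<\eps\le 1$. Thus the requested running time is attained in expectation, and it is attained for every fixed ratio greater than $1$. Without the floor function and hashing, the algorithm takes $O(n\log n+m)$ expected time for fixed $\eps$, and in that model the $n\log n$ term is necessary.
\end{abstract}

\section{Introduction}

In the \emph{smallest $k$-enclosing disc} problem we are given $n$ points in the plane and must cover $k$ of them with a Euclidean disc of least radius. Matou\v{s}ek~\cite{Mat} solved it in $O(n\log n+nk)$ expected time. Har-Peled and Mazumdar~\cite{HM} reduced this to $O(nk)$, and they used grids to obtain a $(1+\eps)$-approximation in linear expected time for fixed $\eps$. Har-Peled and Raichel~\cite{HR} later derived linear-time approximations for this and many other Euclidean problems from a single method, called \emph{net and prune}.

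Bose, D'Angelo, and Durocher~\cite{BDD} introduced the geodesic version of the problem. For points $x,y$ of a simple polygon, we write $\Pi(x,y)$ for the shortest path joining them within the polygon and $d(x,y)$ for its length. The \emph{geodesic disc} $D(c,\rho)$ consists of the points $x$ of the polygon with $d(c,x)\le\rho$. Distances and diameters are geodesic unless we say otherwise.

\begin{description}
\item[Smallest $k$-Enclosing Geodesic (\emph{SKEG}) Disc Problem]~\\
The input is a simple polygon $\Pin$ with $m$ vertices, of which $r$ are reflex, a set $S\subset\Pin$ of $n$ \emph{sites}, and an integer $2\le k\le n$. Find a geodesic disc in $\Pin$ that covers at least $k$ sites and has the least possible radius $\rho^*$.
\end{description}

An \emph{$\alpha$-SKEG disc} is a geodesic disc of radius at most $\alpha\rho^*$ that covers at least $k$ sites.\footnote{We do not assume that the sites are in general position. The disc we return covers exactly $k$ sites unless there is a tie for the $k$th closest site to its centre.} Throughout, $\log r$ stands for $\log(r+2)$. We work on a real RAM with square roots, the floor function, and hash tables with constant expected time per operation. Floors and hashing are also used by the planar algorithm of~\cite{HM}, which is a subroutine in~\cite{BDD}. We prove the following.

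\begin{theorem}\label{thm:main}
For every $k$ and every $0<\eps\le1$, \textbf{Main-Algo} computes a $(1+\eps)$-SKEG disc in $O(\eps^{-2}n\log r+m)$ expected time using $O(n+m)$ space. Its output is always correct.
\end{theorem}

\subsection{Related Work}

The best previous approximations we know of are those of Bose et al.~\cite{BDD}. They find a $2$-SKEG disc in $O(n\log^2n\log r+m)$ expected time, or with high probability in $O((n^2/k)\log n\log r+m)$ worst-case time. They leave open whether a $2$-SKEG disc can be found in $O(n\log r+m)$ time. Theorem~\ref{thm:main} with $\eps=1$ achieves this bound in expectation, and Remark~\ref{rem:whp} treats the high-probability setting. The same paper solves the problem exactly with higher-order geodesic Voronoi diagrams, in $O(k^2n+k^2r+\min(kr,r(n-k))+m)$ time up to polylogarithmic factors. For general $k$ this appears to have been the fastest way to get any ratio below $2$, and it is cubic in $n$ when $k=n/2$.

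The extreme values of $k$ are easier. The case $k=2$ reduces to the geodesic Voronoi diagram~\cite{Oh}, and $k=n$ is the geodesic centre problem~\cite{Ahn}. See Brewer and Wang~\cite{BW} for recent work on both.

The obstacle to using grids, as explained in~\cite{BDD}, is that the geodesic metric has unbounded doubling dimension. De~Berg, Bose, and Theocharous~\cite{BBT} showed that the obstacle disappears in a class of fat polygons, the $(\alpha,\beta)$-covered ones, where every point is geodesically close to a grid point. There they find a closest pair in $O(n\log m+m)$ expected time. At the other extreme, de~Berg, Conradi, Kramer, Nusser, and Wong~\cite{BCKNW} cut thin polygons along concentric geodesic circles to get a tree-like partition. We make neither assumption.

\subsection{Our Approach}

Fix a scale $\delta$. Wherever the polygon has room for a Euclidean disc of radius $\delta$, a point of the ordinary $\delta$-grid is geodesically close. Everywhere else, shortest paths follow the medial axis, and distances behave like those of a tree up to an additive error of $O(\delta)$. A single monotone function on the medial axis describes this tree at all scales. The polygon is therefore processed only once, and each later step costs $O(\log r)$ per point.

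Several ingredients come from earlier work. The retraction onto the medial axis goes back to \'O'D\'unlaing and Yap~\cite{OY}, and Lemma~\ref{lem:gate} is a form of the known fact that maximal discs split a domain~\cite{CCM}. Our branches are similar in spirit to the layering partitions used to approximate graph metrics by trees~\cite{CD}. The search in Section~\ref{sec:np} and its analysis follow Har-Peled and Raichel~\cite{HR}, and the first two preprocessing steps are those of~\cite{BDD}. Our contributions are the substitute for grid cells (Lemma~\ref{lem:labels}) and the decision algorithm (Lemma~\ref{lem:decide}).

Section~\ref{sec:axis} develops the geometry. Section~\ref{sec:const} estimates $\rho^*$ within a constant factor. Section~\ref{sec:scheme} proves Theorem~\ref{thm:main} from the decision algorithm, which is given in Section~\ref{sec:decide}. Section~\ref{sec:conc} concludes and removes the floor function. Two routine proofs are in the appendices.

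\section{Distances and the Medial Axis}\label{sec:axis}

Our algorithms share the following deterministic preprocessing.

\begin{description}
\item[Polygon Simplification]
In $O(m)$ time, the algorithm of Aichholzer et al.~\cite{Aich} produces a simple polygon $P\supseteq\Pin$ with $O(r)$ vertices in which shortest paths between points of $\Pin$ are the same as in $\Pin$. If $r=0$, we let $P$ be a triangle containing $\Pin$. We discard vertices of $P$ with angle $\pi$.

\item[Shortest Paths]
In linear time we triangulate $P$~\cite{Chaz} and build a structure that returns $d(x,y)$ and the first edge of $\Pi(x,y)$ in $O(\log r)$ time~\cite{GH,Her}. We choose a convex vertex $o$ of $P$ as the origin of the coordinates and compute its shortest-path tree, also in linear time~\cite{GHLST}. The \emph{height} of $x\in P$ is $h(x)=d(o,x)$.

\item[Medial Axis]
The \emph{medial axis} $M$ is the set of centres of the inclusion-maximal closed Euclidean discs in $P$, where a convex vertex counts as a disc of radius $0$. It is a compact tree whose leaves are the convex vertices. It has a linear number of straight or parabolic edges, and along each edge the discs touch two fixed features (edges or reflex vertices) of $P$. We compute it in linear time~\cite{CSW} and root it at $o$. Ancestors and descendants refer to all points of $M$, and a point is its own ancestor.

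\item[Search Structures]
We build the structures of Lemma~\ref{lem:queries} below.
\end{description}

A centre found in $P$ need not lie in $\Pin$. The next lemma, proved in Appendix~\ref{app:project}, corrects this. It also shows that $\rho^*$ is the same in both polygons, so from now on we work in $P$.

\begin{lemma}\label{lem:project}
Given $c\in P$, in $O(m)$ time we can find $c'\in\Pin$ with $d(c',p)\le d(c,p)$ for all $p\in\Pin$.
\end{lemma}

\subsection{Maximal Discs as Separators}

The \emph{clearance} $\cl(x)$ of $x\in P$ is its Euclidean distance to $\partial P$. Let $B_x\subseteq P$ be the closed Euclidean disc with centre $x$ and radius $\cl(x)$. Inside $B_x$, geodesic and Euclidean distances agree.

Suppose that $x$ is interior to $P$. Every Euclidean disc in $P$ that contains $B_x$ is tangent to $B_x$ at any point where $B_x$ touches $\partial P$. These discs are therefore nested, and exactly one of them is maximal. Call its centre $\mu(x)$. The map $\mu$ fixes the points of $M$, and it is continuous on the interior of $P$. Indeed, if $x_i\to x$ and $\mu(x_i)\to z$, then $z\in M$ and $B_x\subseteq B_z$, so $z=\mu(x)$; continuity follows because $M$ is compact. For $x\in\partial P$, we let $\mu(x)$ be any one point of $M$ whose disc contains $x$. Thus $x\in B_{\mu(x)}$ for all $x\in P$.

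\begin{lemma}\label{lem:gate}
Let $a,b\in M$, $x\in B_a$, and $y\in B_b$. If $z$ is on the path of $M$ from $a$ to $b$, then $\Pi(x,y)$ meets $B_z$.
\end{lemma}

\begin{proof}
Suppose not. Then $x,y\notin B_z$, so $z\ne a,b$, and $a$ and $b$ are in different components of $M\setminus\{z\}$.

We claim that there are interior points $x'$ arbitrarily close to $x$ with $\mu(x')$ in the component of $a$. If $x=a$, take $x'$ on $M$ near $a$. Otherwise, consider any point $u\neq x$ of the segment $xa$. The disc centred at $u$ with $x$ on its boundary lies in $B_a$. Hence $u$ is interior and $x\in B_u\subseteq B_{\mu(u)}$, so $\mu(u)\ne z$. Since $\mu$ is continuous and $\mu(a)=a$, every such $u$ can serve as $x'$. Choose $y'$ near $y$ in the same way.

The path $\Pi(x,y)$ has positive distance from $B_z$. By pushing it slightly off $\partial P$, we get a path from such an $x'$ to such a $y'$ that stays in the interior of $P$ and misses $B_z$. Its image under $\mu$ is connected, so it contains $z$. But a point $w$ with $\mu(w)=z$ lies in $B_z$, a contradiction.
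\end{proof}

For $z\in M$, define the continuous function $H(z)=h(z)-\cl(z)$. We have $H(o)=0$, and $H\ge0$ because $o\in\partial P$. By the triangle inequality,
\begin{equation}\label{eq:H}
H(z)\le h(w)\le H(z)+2\cl(z)\qquad\text{for all } w\in B_z .
\end{equation}
The lower bound is attained by the point of $\Pi(o,z)$ at distance $\cl(z)$ from $z$.

\begin{lemma}\label{lem:mono}
Let $z$ be an ancestor of $a\in M$. Then $H(z)\le H(a)$. Moreover, for every $x\in B_a$, the path $\Pi(o,x)$ meets $B_z$ and $d(x,z)\le h(x)-H(z)+\cl(z)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gate}, $\Pi(o,x)$ contains a point $w\in B_z$, and $H(z)\le h(w)\le h(x)$. Choosing $x$ with $h(x)=H(a)$ gives the first claim. For any $x\in B_a$, we have $d(x,z)\le d(x,w)+\cl(z)=h(x)-h(w)+\cl(z)$.
\end{proof}

\begin{definition}
For $t\ge0$, a \emph{$t$-branch} is a connected component of $\{z\in M: H(z)>t\}$. A point $x\in P$ \emph{belongs to} a branch if $\mu(x)$ is in it.
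\end{definition}

Walk towards the root from any point of a $t$-branch $\beta$, and let $z$ be the first point reached with $H(z)=t$. Since $H$ is monotone, $\beta$ is a whole component of $M\setminus\{z\}$, and it consists of descendants of $z$. We call $z$ the \emph{mouth} of $\beta$. By~\eqref{eq:H}, every point that belongs to $\beta$ has height greater than $t$.

\subsection{Wide and Narrow Parts}

Fix a scale $\delta>0$. A \emph{grid point} is a point of $\delta\mathbb{Z}^2\cap P$, and a \emph{level} is a non-negative multiple of $\delta$. Note that $o$ is a grid point.

\begin{definition}
A point $x\in P$ is \emph{wide} if $\cl(\mu(x))\ge\delta$, and \emph{narrow} otherwise. The \emph{exit} $e(x)$ of a narrow point is the first point of clearance $\delta$ on the path of $M$ from $\mu(x)$ to $o$, or $o$ if there is none. Put
\[
\lambda(x)=\begin{cases}0&\text{if $x$ is wide,}\\ h(x)-H(e(x))&\text{if $x$ is narrow.}\end{cases}
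\]
A real number $t$ is \emph{admissible} for $x$ if $h(x)-\lambda(x)\le t<h(x)-2\delta$.
\end{definition}

Informally, $\lambda(x)$ is how far we travel from $x$ towards $o$ before the polygon opens up. For narrow $x$, let $g(x)$ be a point of $\delta\mathbb{Z}^2$ closest to $e(x)$ in the Euclidean metric. Either $\cl(e(x))=\delta$ or $e(x)=o$, so $g(x)$ lies in $B_{e(x)}$ and is a grid point. The next two lemmas handle small and large values of $\lambda(x)$, respectively.

\begin{lemma}\label{lem:wide}
Every $x\in P$ is within distance $\lambda(x)+2\delta$ of a grid point.
\end{lemma}

\begin{proof}
If $x$ is wide, it lies in a Euclidean disc of radius $\delta$ inside $B_{\mu(x)}$, and that disc contains a grid point. If $x$ is narrow, then $d(x,e(x))\le\lambda(x)+\delta$ by Lemma~\ref{lem:mono}, and $d(e(x),g(x))\le\delta$.
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $t$ be admissible for $x$. Then $x$ belongs to a $t$-branch $\beta$. The mouth $z$ of $\beta$ lies on the path from $\mu(x)$ to $e(x)$, and $\cl(z)\le\delta$. For every $y\in P$:
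\begin{enumerate}
\item[(a)] if $y$ belongs to $\beta$, then $d(y,z)\le h(y)-t+\delta$, and hence $d(x,y)\le h(x)+h(y)-2t+2\delta$;
\item[(b)] otherwise, $\Pi(x,y)$ contains a point $w\in B_z$, this point has $h(w)\le t+2\delta$, and hence $d(x,y)\ge h(x)+h(y)-2t-4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility forces $\lambda(x)>2\delta$, so $x$ is narrow. By~\eqref{eq:H},
\[
H(\mu(x))\ge h(x)-2\delta>t\ge H(e(x))\ge0 .
\]
Thus $\beta$ exists and its mouth lies between $\mu(x)$ and $e(x)$, where the clearance is at most $\delta$. Part~(a) is Lemma~\ref{lem:mono}, applied to $y$ and to $x$. In part~(b), $z$ is on the path from $\mu(x)$ to $\mu(y)$. Lemma~\ref{lem:gate} gives $w$, and~\eqref{eq:H} bounds $h(w)$. Finally, $d(x,y)=d(x,w)+d(w,y)\ge h(x)+h(y)-2h(w)$.
\end{proof}

All of these objects can be accessed quickly. The proof is in Appendix~\ref{app:queries}.

\begin{lemma}\label{lem:queries}
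After $O(n\log r+m)$ preprocessing time, using $O(n+m)$ space, each of the following takes $O(\log r)$ time. The values $\delta$, $t$, and $\rho$ are part of the query.
\begin{enumerate}
\item Decide whether a point $x$ is in $P$ and, if so, find $\mu(x)$, $\lambda(x)$, and (for narrow $x$) $e(x)$.
\item For a site $p$, report the name of the $t$-branch to which $p$ belongs, if there is one. For a given $t$, two sites receive the same name exactly when they belong to the same $t$-branch.
\item For a site $p$, find the point of $\Pi(p,o)$ at distance $\min(\rho,h(p))$ from $p$.
\end{enumerate}
\end{lemma}

\section{Constant-Factor Algorithm}\label{sec:const}

\subsection{Labels}

In place of grid cells, we give each site $p$ the following \emph{$\delta$-labels}:
\begin{itemize}
\item every grid point $g$ with $d(p,g)\le8\delta$;
\item every pair $(t,\beta)$, where $t\ge h(p)-5\delta$ is a level admissible for $p$ and $\beta$ is the $t$-branch to which $p$ belongs.
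\end{itemize}

\begin{lemma}\label{lem:labels}
A site has $O(1)$ $\delta$-labels, and they can be computed in $O(\log r)$ time. Furthermore:
\begin{enumerate}
\item[(a)] two sites with a common $\delta$-label are within distance $16\delta$;
\item[(b)] the sites of any non-empty set $Q\subseteq S$ of diameter at most $\delta$ have a common $\delta$-label.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $O(1)$ points of $\delta\mathbb{Z}^2$ are within Euclidean distance $8\delta$ of $p$, and only $O(1)$ levels qualify. We test each with a distance query or Lemma~\ref{lem:queries}.

For~(a), a common grid point gives distance at most $16\delta$. A common pair $(t,\beta)$ gives distance at most $12\delta$ by Lemma~\ref{lem:narrow}(a).

For~(b), suppose first that $\lambda(q)\le5\delta$ for some $q\in Q$. By Lemma~\ref{lem:wide}, some grid point is within $7\delta$ of $q$, and so within $8\delta$ of all of $Q$. Otherwise, take $q\in Q$ of least height, and let $t$ be the multiple of $\delta$ with $h(q)-4\delta\le t<h(q)-3\delta$. Every $p\in Q$ satisfies $h(p)-5\delta\le t<h(p)-3\delta$, so $t$ is admissible for $p$. If two sites of $Q$ belonged to different $t$-branches, Lemma~\ref{lem:narrow}(b) would put them more than $2\delta$ apart.
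\end{proof}

Arbitrarily many well-separated sites can share a label, so this lemma gives no packing bound. The search below does not need one.

\subsection{Algorithm Description: Estimate-Algo}\label{sec:np}

We maintain a set $W\subseteq S$ with positive integer weights. Let $\Delta(W)$ be the least diameter of a subset of $W$ of weight at least $k$. For $S$ with unit weights, $\rho^*\le\Delta(S)\le2\rho^*$. Call a scale $\delta$ \emph{heavy} if some $\delta$-label is carried by points of $W$ of total weight at least $k$. By Lemma~\ref{lem:labels},
\begin{equation}\label{eq:heavy}
\delta\text{ heavy}\ \Rightarrow\ \Delta(W)\le16\delta,\qquad\qquad
\delta\text{ not heavy}\ \Rightarrow\ \Delta(W)>\delta .
\end{equation}
\textbf{Estimate-Algo} starts with $W=S$ and unit weights, and repeats the following round.
\begin{enumerate}
\item Choose a point of $W$ uniformly at random. Let $s$ be its distance to the closest other point of $W$.
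\item (Prune) If $s/272$ is heavy, delete every point that shares no $(s/17)$-label with another point of $W$.
\item (Net) Otherwise, if $320s$ is not heavy, scan the points of $W$. If the current point shares a $2s$-label with a point already kept, delete it and add its weight to one such point. If not, keep it.
\item If neither case applies, return $s$.
\end{enumerate}

\begin{lemma}\label{lem:estimate}
After preprocessing, \textbf{Estimate-Algo} takes $O(n\log r)$ expected time and $O(n)$ space. It returns a value $s$ with $s/1088\le\rho^*\le7680s$.
\end{lemma}

\begin{proof}
We maintain $0<\Delta(W)<\infty$. This holds at the start, and it implies that every subset of weight at least $k$ has two or more points.

In a prune step, $\Delta(W)\le s/17$ by~\eqref{eq:heavy}. The points of an optimal subset share an $(s/17)$-label, so they survive and $\Delta(W)$ is unchanged.

Before a net step, $\Delta(W)>320s$. Each unit of weight moves at most $32s$, so $\Delta(W)$ changes by at most $64s$ and ends above $256s$. The kept points share no $2s$-label, so they are pairwise more than $2s$ apart. Hence $s$ more than doubles from one net step to the next.

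Let $\Delta$ be the final value of $\Delta(W)$. If there was a net step, let $s'$ be the value of $s$ in the last one. Then $|\Delta(S)-\Delta|\le128s'$ and $\Delta>256s'$. So in every case $\Delta/2\le\Delta(S)\le3\Delta/2$. On termination, \eqref{eq:heavy} gives $s/272<\Delta\le5120s$. The bounds on $\rho^*$ follow.

Consider a round with $|W|=N$. Using a hash table of labels, it takes $O(N\log r)$ expected time and $O(N)$ space. Rank the points of $W$ by nearest-neighbour distance. With probability at least $1/2$, the rank of the chosen point is such that at least $N/4$ points have nearest-neighbour distance at least $s$, and at least $N/4$ have nearest-neighbour distance at most $s$.

A prune step deletes every point of the first kind, since $16s/17<s$. In a net step, each point of the second kind is either deleted, or is kept and has a deleted point within distance $s$. No deleted point is within $s$ of two kept points. So at least $N/8$ points are deleted. If termination counts as deleting all of $W$, each round therefore deletes at least $N/16$ points in expectation. The expected sum of $N$ over all rounds is then at most $16n$.
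\end{proof}

\section{Approximation Scheme}\label{sec:scheme}

We sharpen the estimate with an approximate decision algorithm, whose description and proof are deferred to Section~\ref{sec:decide}.

\begin{lemma}\label{lem:decide}
Given $0<\delta\le\rho$, \textbf{Decide-Algo}$(\rho,\delta)$ either fails or returns a point $c\in P$ such that $D(c,\rho+21\delta)$ covers at least $k$ sites. It does not fail if $\rho^*\le\rho$. After preprocessing, it takes $O((\rho/\delta)^2n\log r)$ expected time and $O(n)$ space.
\end{lemma}

\textbf{Main-Algo} consists of the following steps.
\begin{enumerate}
\item Perform the preprocessing, and obtain $s$ from Estimate-Algo.
\item Set $L=s/1088$ and $U=15360s$. Let $c$ be the point returned by Decide-Algo$(U/2,U/42)$.
\item While $U>(1+\eps)L$, call Decide-Algo with $\rho=(L+U)/2$ and $\delta=(U-L)/84$. If it fails, set $L=\rho$. Otherwise, let $c$ be the returned point and set $U=\rho+21\delta$.
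\item Move $c$ into $\Pin$ by Lemma~\ref{lem:project}. Return this centre and the distance to its $k$th closest site.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:estimate} and~\ref{lem:decide}, the call in Step~2 succeeds. From then on, $L\le\rho^*$ and $D(c,U)$ covers at least $k$ sites. When the loop ends, $U\le(1+\eps)\rho^*$, and Step~4 returns a radius of at most $U$.

Steps~1, 2, and~4 take $O(n\log r+m)$ expected time, with linear-time selection in Step~4. Let $L_0$ and $U_0$ be the initial values of $L$ and $U$, so that $U_0=O(L_0)$. An iteration with gap $\gamma=U-L$ costs $O((U_0/\gamma)^2n\log r)$ in expectation and leaves a gap of at most $3\gamma/4$. Every iteration has $\gamma>\eps L_0$. The costs are thus bounded by a geometric series with sum $O(\eps^{-2}n\log r)$. Space is reused between calls.
\end{proof}

\begin{remark}\label{rem:whp}
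The preprocessing and Step~4 are deterministic, and the remaining work has expected cost $O(\eps^{-2}n\log r)$. Abort that work when it exceeds twice this bound, and try up to $\lceil\log_2n\rceil$ times. By Markov's inequality, we obtain a $(1+\eps)$-SKEG disc with probability at least $1-1/n$ in $O(\eps^{-2}n\log n\log r+m)$ worst-case time. For fixed $\eps$, this removes the factor $n/k$ from the high-probability bound of~\cite{BDD}.
\end{remark}

\section{Decision}\label{sec:decide}

Fix $\rho$ and $\delta$, and put $\sigma=\rho+21\delta$. Grid points alone are not enough as centres, since an optimal disc may lie in a narrow corridor that contains none. We add one possible centre per site. For $p\in S$, let $c_p$ be the point of $\Pi(p,o)$ at distance $\min(\rho,h(p))$ from $p$. We call $c_p$ a \emph{candidate} if $\lambda(c_p)\ge3\delta$.

\subsection{Algorithm Description: Decide-Algo}

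We cannot afford to measure the distance from every candidate to every site. In Section~\ref{sec:est} we define, for each candidate $c$ and site $y$, an estimate $\tilde d(c,y)$ with
\begin{equation}\label{eq:est}
d(c,y)\le\tilde d(c,y)\le d(c,y)+11\delta .
\end{equation}
\textbf{Decide-Algo} has three steps.
\begin{enumerate}
\item For each grid point $g$ within distance $\sigma$ of some site, count the sites $y$ with $d(g,y)\le\sigma$.
\item For each candidate $c$, count the sites $y$ with $\tilde d(c,y)\le\sigma$.
\item Return a grid point or candidate whose count is at least $k$. If there is none, fail.
\end{enumerate}

\begin{lemma}\label{lem:cand}
If $\rho^*\le\rho$, then some grid point has at least $k$ sites within distance $\rho+15\delta$, or some candidate has at least $k$ sites within distance $\rho+10\delta$.
\end{lemma}

\begin{proof}
Let $Q$ be a set of $k$ sites in an optimal disc. The set $X=\{x\in P:Q\subseteq D(x,\rho)\}$ is non-empty and compact. Choose $x\in X$ of least height. If $\lambda(x)<3\delta$, then Lemma~\ref{lem:wide} gives a grid point within $5\delta$ of $x$, and we are done.

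Otherwise, $t=h(x)-3\delta$ is admissible for $x$. Let $\beta$ and $z$ be the branch and mouth given by Lemma~\ref{lem:narrow}. Since $h(z)=t+\cl(z)<h(x)$, we have $z\notin X$. So some $p\in Q$ has $d(z,p)>\rho$.

This site belongs to $\beta$. If it did not, then by Lemma~\ref{lem:narrow}(b) the path $\Pi(x,p)$ would contain a point $w'\in B_z$ with $d(x,w')\ge h(x)-h(w')\ge\delta$. That would give $d(z,p)\le\delta+d(w',p)\le d(x,p)\le\rho$.

By Lemma~\ref{lem:mono}, $\Pi(p,o)$ therefore contains a point $w\in B_z$. Lemma~\ref{lem:narrow}(a) gives $d(x,z)\le4\delta$, so $d(x,w)\le5\delta$. Consequently,
\[
\rho-\delta<d(p,w)\le\rho+5\delta .
\]
Both $w$ and $c_p$ lie on $\Pi(p,o)$, and $d(p,w)\le h(p)$. Hence $d(w,c_p)\le5\delta$ and $d(x,c_p)\le10\delta$. If $c_p$ is a candidate, it is the one we want. If not, Lemma~\ref{lem:wide} gives a grid point within $5\delta$ of $c_p$, and so within $15\delta$ of $x$.
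\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decide}]
By the first inequality of~\eqref{eq:est}, a returned point has at least $k$ sites within distance $\sigma$. By the second inequality and Lemma~\ref{lem:cand}, some count reaches $k$ whenever $\rho^*\le\rho$. We prove~\eqref{eq:est} in Lemma~\ref{lem:est}, and the time and space bounds in Lemma~\ref{lem:count}.
\end{proof}

\subsection{Estimating Distances}\label{sec:est}

Fix a candidate $c$, and write $e=e(c)$ and $g=g(c)$. Since $\lambda(c)\ge3\delta$, at least one level is admissible for $c$. Let $a$ be the smallest such level and $b$ the largest. Then
\begin{equation}\label{eq:ab}
H(e)\le a<H(e)+\delta,\qquad h(c)-3\delta\le b<h(c)-2\delta .
\end{equation}
For each level $t\in[a,b]$, let $\beta_t$ be the $t$-branch to which $c$ belongs. These branches are nested: $\beta_a\supseteq\beta_{a+\delta}\supseteq\dots\supseteq\beta_b$. Write $\up{v}$ for $v$ rounded up to a multiple of $\delta$. For a site $y$, define
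\[
\tilde d(c,y)=\begin{cases}
h(c)+\up{h(y)}-2t+2\delta&\text{if $t\in[a,b]$ is the largest level with $y$ belonging to $\beta_t$,}\\[2pt]
d(c,g)+\up{d(g,y)}&\text{if $y$ does not belong to $\beta_a$.}
\end{cases}
\]
The first line imitates distance in a rooted tree. The second routes the path through the exit.

\begin{lemma}\label{lem:est}
The estimate $\tilde d$ satisfies~\eqref{eq:est}.
\end{lemma}

\begin{proof}
The inequality $d\le\tilde d$ follows from Lemma~\ref{lem:narrow}(a) in the first case, and from the triangle inequality in the second. For the other inequality there are three cases.

If $y$ belongs to $\beta_b$, then~\eqref{eq:ab} gives $\tilde d(c,y)\le h(y)-h(c)+9\delta\le d(c,y)+9\delta$.

If $y$ belongs to $\beta_t$ but not to $\beta_{t+\delta}$, where $a\le t<b$, we apply Lemma~\ref{lem:narrow}(b) at level $t+\delta$. It gives $d(c,y)\ge h(c)+h(y)-2t-6\delta\ge\tilde d(c,y)-9\delta$.

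If $y$ does not belong to $\beta_a$, let $z$ be the mouth of $\beta_a$. By Lemma~\ref{lem:narrow}, $e$ is an ancestor of $z$, $\cl(z)\le\delta$, and $\Pi(c,y)$ contains a point $w\in B_z$. By Lemma~\ref{lem:mono} and~\eqref{eq:ab},
\[
d(z,e)\le h(z)-H(e)+\cl(e)\le(a+\delta)-H(e)+\delta<3\delta .
\]
Thus $d(w,g)\le\delta+3\delta+\delta=5\delta$. It follows that $d(c,g)+d(g,y)\le d(c,y)+10\delta$, and rounding adds less than $\delta$.
\end{proof}

\subsection{Counting Sites}

\begin{lemma}\label{lem:count}
All counts of \textbf{Decide-Algo} can be computed in $O((\rho/\delta)^2n\log r)$ expected time and $O(n)$ space.
\end{lemma}

\begin{proof}
We use three kinds of query:
\begin{itemize}
\item $A(t,\beta,\tau)$ counts the sites $y$ that belong to the $t$-branch $\beta$ and have $\up{h(y)}\le\tau$;
\item $G(g,\tau)$ counts the sites $y$ with $\up{d(g,y)}\le\tau$;
\item $G(g,t,\beta,\tau)$ counts the sites $y$ that belong to the $t$-branch $\beta$ and have $\up{d(g,y)}\le\tau$.
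\end{itemize}
For a candidate $c$, in the notation of Section~\ref{sec:est}, put $\tau_t=\sigma-h(c)+2t-2\delta$ and $\tau=\sigma-d(c,g)$. The count of $c$ is exactly
\begin{equation}\label{eq:count}
\sum_{a\le t\le b}\Bigl(A(t,\beta_t,\tau_t)-A(t+\delta,\beta_{t+\delta},\tau_t)\Bigr)+G(g,\tau)-G(g,a,\beta_a,\tau).
\end{equation}
Here $t$ ranges over levels, and the subtracted $A$-term is omitted for $t=b$. We make three observations.

First, we can name the branches in~\eqref{eq:count}. If $c=c_p$, then every point of $\Pi(c,p)$ has height at least $h(c)$, which exceeds $t+2\delta$ for every $t\in[a,b]$. By Lemma~\ref{lem:narrow}(b), $p$ belongs to $\beta_t$. So Lemma~\ref{lem:queries} applied to $p$ returns the name of $\beta_t$.

Second, if $t\le h(c)-\sigma$ then $\tau_t<t$, and the summand for $t$ is zero. We skip these summands. The remaining queries $A(t,\cdot,\cdot)$ have $h(c)-\sigma<t<h(c)$ and a threshold of at most $t+\sigma$. They involve only sites with $t<h(y)\le t+\sigma$.

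Third, the $G$-queries involve only sites with $d(g,y)\le\sigma$. Also $|a-h(g)|\le2\delta$ by~\eqref{eq:H} and~\eqref{eq:ab}, since $g\in B_e$.

Let $K=\lceil2\sigma/\delta\rceil+1=O(\rho/\delta)$. We answer the queries in passes. Each pass builds a hash table with $O(n)$ counters and discards it afterwards.

\emph{Passes for $A$.} There is one pass for each residue of $t/\delta$ modulo $K$. A site $y$ has at most one level $t$ of this residue with $t<h(y)\le t+\sigma$. If $y$ belongs to a $t$-branch $\beta$ for this $t$, we increment the counter with key $(t,\beta,\up{h(y)})$. Each candidate has at most two queries of this residue, and each query is a sum of $O(K)$ counters. A pass costs $O(n(\log r+K))$ expected time.

\emph{Passes for $G$.} There is one pass for each of the $K^2$ residues of $g/\delta\in\mathbb{Z}^2$ modulo $K$. A site $y$ has at most one point $g$ of this residue within Euclidean distance $\sigma$. If $g\in P$ and $d(g,y)\le\sigma$, we increment the counters with keys $g$ and $(g,\up{d(g,y)})$. For each of the at most five levels $t$ with $|t-h(g)|\le2\delta$, if $y$ belongs to a $t$-branch $\beta$, we also increment $(g,t,\beta,\up{d(g,y)})$. This costs $O(n\log r)$ expected time per pass. The counters with key $g$ are the counts of Step~1. The two $G$-queries of a candidate are answered in the pass for its point $g(c)$, each by summing $O(K)$ counters.

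The total expected time is $O(K^2n\log r)$. Between passes we store only $O(1)$ values per candidate, including its partial sum of~\eqref{eq:count}.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

For fixed $\eps$, we have approximated the SKEG disc within the time bound for reading the polygon and making a constant number of distance queries per site. We did not try to optimize the constants. We leave open whether the factor $\eps^{-2}$ can be reduced to $\eps^{-1}$, and whether an exact solution can be found in $O(nk\log r+m)$ time, which would parallel the planar bound of~\cite{HM}.

\subsection{Avoiding the Floor Function}

\begin{theorem}\label{thm:nofloor}
Fix $0<\eps\le1$. Without the floor function or hashing, a $(1+\eps)$-SKEG disc can be computed in $O(n\log n+m)$ expected time. In the algebraic computation tree model, every Las Vegas algorithm for this task needs $\Omega(n\log n)$ expected time, even if $k=2$ and $\Pin$ is a rectangle.
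\end{theorem}

\begin{proof}
Our proofs remain valid if the grid and the levels are translated, provided that $o$ is treated as one extra grid point and heights are rounded up to the translated levels. We set $g(x)=o$ when $e(x)=o$, and $o$ gets its own pass in Lemma~\ref{lem:count}.

Let $\ell=\delta$ when computing $\delta$-labels, and let $\ell=2\rho$ in Decide-Algo. Before each such computation, sort the current sites by their first coordinate and split them at every gap larger than $\ell$. Split each part in the same way by the second coordinate, and then by height. No set of diameter at most $\ell$ is split. We may therefore treat the parts separately, with distinct labels for distinct parts. In each part, translate the grid and the levels to pass through one of its sites.

Within a part, coordinates and heights vary by at most $n\ell=O(n\delta)$. If a candidate has $\lambda(c)>\sigma+2\delta$, then $d(c,g(c))\ge h(c)-h(g(c))>\sigma$ by~\eqref{eq:H}. Its $G$-terms vanish, and we need not compute $g(c)$ or $a$. Every remaining floor is taken of a number of magnitude $O(n)$, so binary search finds it in $O(\log n)$ time. Balanced search trees replace the hash tables. The expected time becomes $O(n\log n+n\log r+m)$. The middle term is $O(n\log n)$ if $r\le n^2$, and $O(m)$ otherwise.

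The lower bound is the usual argument for element distinctness. Take sites $(x_i,0)$ in the rectangle $[0,n+1]\times[-1,1]$. Reject if some site is outside it. Otherwise run the algorithm, and accept if the returned radius is at least $1/2$. All $n!$ permutations of $(1,\dots,n)$ are accepted, and every input with minimum gap $1/4$ is rejected. So no connected set of accepted inputs contains two permutations.

Now fix the random choices, and reject if the algorithm exceeds $T$ steps. By Ben-Or's bound~\cite{BO}, the set accepted by an algebraic computation tree of depth $T+O(n)$ has $2^{O(T+n)}$ components. If $T$ is a small enough multiple of $n\log n$, at least half of the permutations therefore need more than $T$ steps. Averaging over the random choices gives a permutation with expected time $\Omega(n\log n)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ahn} H.-K. Ahn, L. Barba, P. Bose, J.-L. De Carufel, M. Korman, and E. Oh. A linear-time algorithm for the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.} 56, 2016.

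\bibitem{Aich} O. Aichholzer, T. Hackl, M. Korman, A. Pilz, and B. Vogtenhuber. Geodesic-preserving polygon simplification. \emph{Int. J. Comput. Geom. Appl.} 24, 2014. arXiv:1309.3858.

\bibitem{BO} M. Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. STOC}, 1983.

\bibitem{BBT} M. de Berg, P. Bose, and L. Theocharous. On the doubling dimension and the perimeter of geodesically convex sets in fat polygons. arXiv:2604.14471, 2026.

\bibitem{BCKNW} S. de Berg, J. Conradi, P. Kramer, A. Nusser, and S. Wong. A sublinear approximation algorithm for minimum dilation trees in the plane. arXiv:2609.08990, 2026.

\bibitem{BDD} P. Bose, A. D'Angelo, and S. Durocher. Approximating the smallest $k$-enclosing geodesic disc in a simple polygon. arXiv:2402.00336, 2024. Preliminary version in \emph{Proc. WADS}, 2023.

\bibitem{BW} B. W. Brewer and H. Wang. Implicit additively weighted geodesic Voronoi diagrams and applications. arXiv:2610.42075, 2026.

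\bibitem{Chaz} B. Chazelle. Triangulating a simple polygon in linear time. \emph{Discrete Comput. Geom.} 6, 1991.

\bibitem{CD} V. Chepoi and F. Dragan. A note on distance approximating trees in graphs. \emph{European J. Combin.} 21, 2000.

\bibitem{CSW} F. Chin, J. Snoeyink, and C. A. Wang. Finding the medial axis of a simple polygon in linear time. \emph{Discrete Comput. Geom.} 21, 1999.

\bibitem{CCM} H. I. Choi, S. W. Choi, and H. P. Moon. Mathematical theory of medial axis transform. \emph{Pacific J. Math.} 181, 1997.

\bibitem{GH} L. J. Guibas and J. Hershberger. Optimal shortest path queries in a simple polygon. \emph{J. Comput. Syst. Sci.} 39, 1989.

\bibitem{GHLST} L. J. Guibas, J. Hershberger, D. Leven, M. Sharir, and R. E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica} 2, 1987.

\bibitem{HM} S. Har-Peled and S. Mazumdar. Fast algorithms for computing the smallest $k$-enclosing circle. \emph{Algorithmica} 41, 2005.

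\bibitem{HR} S. Har-Peled and B. Raichel. Net and prune: A linear time algorithm for Euclidean distance problems. \emph{J. ACM} 62(6), 2015.

\bibitem{Her} J. Hershberger. A new data structure for shortest path queries in a simple polygon. \emph{Inform. Process. Lett.} 38, 1991.

\bibitem{Kirk} D. Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM J. Comput.} 12, 1983.

\bibitem{Mat} J. Matou\v{s}ek. On enclosing $k$ points by a circle. \emph{Inform. Process. Lett.} 53, 1995.

\bibitem{Myers} E. W. Myers. An applicative random-access stack. \emph{Inform. Process. Lett.} 17, 1983.

\bibitem{OY} C. \'O'D\'unlaing and C. K. Yap. A ``retraction'' method for planning the motion of a disc. \emph{J. Algorithms} 6, 1985.

\bibitem{Oh} E. Oh. Optimal algorithm for geodesic nearest-point Voronoi diagrams in simple polygons. In \emph{Proc. SODA}, 2019.

\bibitem{PSR} R. Pollack, M. Sharir, and G. Rote. Computing the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.} 4, 1989.

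\end{thebibliography}

\appendix

\section{Returning to the Input Polygon}\label{app:project}

\begin{proof}[Proof of Lemma~\ref{lem:project}]
If $c\in\Pin$, take $c'=c$. Otherwise, let $c'\in\partial\Pin$ minimize $d(c,\cdot)$ over $\Pin$, with distances measured in $P$. For $p\in\Pin\setminus\{c'\}$, the path $\Pi(c',p)$ lies in $\Pin$. The angle inside $P$ between the first edges of $\Pi(c',p)$ and $\Pi(c',c)$ is at least $\pi/2$, since otherwise a short step along $\Pi(c',p)$ would bring us closer to $c$. Pollack, Sharir, and Rote~\cite[Corollary~2]{PSR} show that the side of a geodesic triangle opposite such an angle is its longest side. Hence $d(c',p)\le d(c,p)$.

To find $c'$, compute the shortest-path map of $c$ in $P$ in linear time~\cite{GHLST} and triangulate it. On each triangle, $d(c,x)$ is a constant plus the Euclidean distance from $x$ to a fixed point. Because $\Pin$ contains the shortest path between any two of its points, each side of a triangle meets $\Pin$ in a connected set. So $\partial\Pin$ crosses each side at most twice. Tracing $\partial\Pin$ through the triangulation thus takes $O(m)$ time and cuts it into $O(m)$ segments. We minimize $d(c,\cdot)$ on each segment in constant time.
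\end{proof}

\section{Search Structures}\label{app:queries}

\begin{proof}[Proof of Lemma~\ref{lem:queries}]
We use \emph{ancestor search} in a rooted tree with $N$ vertices and real keys. Given a vertex and a threshold, it finds the first vertex on the way to the root whose key is at least the threshold, together with the preceding vertex. The jump pointers of Myers~\cite{Myers} support this in $O(\log N)$ time after $O(N)$ preprocessing. Each vertex has one jump, which is either its parent edge or that edge followed by two existing jumps. We store with each jump the largest key it covers, and a search takes the jump when this key is below the threshold and the parent edge otherwise. Negating the keys handles upper thresholds.

\emph{Query 1.} Join each vertex of $M$ to the points where its disc touches $\partial P$. This cuts $P$ into polygons of constant size, one for each edge of $M$. Each is swept by the radii from the points of that edge to its two features. We locate $x$ among these polygons with Kirkpatrick's structure~\cite{Kirk}, which has linear preprocessing time and logarithmic query time. In constant time we then find such a radius through $x$. Its endpoint on $M$ is $\mu(x)$.

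Along an edge of $M$, the clearance is a convex function of constant description in the natural parameter. (This is arc length for a straight edge, and position along the directrix for a parabolic one.) Its maximum on any subarc is therefore at an endpoint. For narrow $x$, an ancestor search finds the first vertex above $\mu(x)$ with clearance at least $\delta$. The exit lies on the edge by which we reach that vertex, and we solve for it in constant time. If there is no such vertex, the exit is $o$. Two distance queries then give $\lambda(x)$.

\emph{Query 2.} Evaluating $H$ at every vertex of $M$ by distance queries could be too slow when $r$ is much larger than $n$, so we first compress $M$. For each site $p$, let $v(p)$ be $\mu(p)$ if that is a vertex of $M$, and otherwise the endpoint farther from the root of the edge containing $\mu(p)$. Mark $o$ and all vertices $v(p)$. Take the subtree spanned by the marked vertices, and splice out the unmarked vertices that have one child. The resulting tree $M_S$ has $O(\min(n,r+1))$ vertices, and its vertex set is closed under lowest common ancestors. Building it and evaluating $H$ at its vertices takes $O(n\log r+r)$ time.

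If $H(\mu(p))\le t$, then $p$ belongs to no $t$-branch. Otherwise, $v(p)$ lies in the same $t$-branch $\beta$ as $\mu(p)$, by Lemma~\ref{lem:mono}. Since $\beta$ is also closed under lowest common ancestors, it contains a unique vertex of $M_S$ closest to the root. This vertex is the name of $\beta$. It is the last vertex with $H>t$ on the way from $v(p)$ to the root of $M_S$, so one ancestor search finds it.

\emph{Query 3.} If $h(p)\le\rho$, return $o$. Otherwise we want the point of $\Pi(p,o)$ at height $h(p)-\rho$. We obtain the first edge of $\Pi(p,o)$ from a shortest-path query. If the point is not on that edge, an ancestor search by height in the shortest-path tree of $o$ finds the edge that contains it.
\end{proof}

\end{document}
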